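\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\ffrm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
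\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tG}{\widetilde{G}}

\title{On the groups $E_6(p)$ and ${}^2E_6(p)$ as Galois groups over $\bbQ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $p$ be a prime and let $\eps \in \{\pm 1\}$. Write $E_6^\eps(p)$ for the finite simple group $E_6(p)$ if $\eps = 1$, and for its twisted form ${}^2E_6(p)$ if $\eps = -1$. It is the quotient of the simply connected group $E_6^\eps(p)_{\mathrm{sc}}$ by its centre, which has order $\gcd(3, p - \eps)$. A finite group is said to \emph{occur regularly over $\bbQ$} if it is the Galois group of an extension of $\bbQ(z)$ in which $\bbQ$ is algebraically closed. By Hilbert's irreducibility theorem, it is then a Galois group over $\bbQ$. The regular inverse Galois problem includes the following conjecture.

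\begin{conjecture}\label{conj}
For every $p$ and $\eps$, the group $E_6^\eps(p)$ occurs regularly over $\bbQ$.
\end{conjecture}

The corresponding statement for $G_2(p)$, $p \geq 5$, was proved by Thompson and Feit--Fong using the rigidity method \cite{Tho85, FF85}. Malle then treated several larger exceptional groups under congruence conditions on $p$ \cite{Mal88}. For $E_6(p)$ and ${}^2E_6(p)$ the known conditions are congruences modulo $19$, each satisfied by one third of all primes (see \cite[II.8.8, II.8.9]{MM99}).

Yun removed the congruence conditions for $E_8(p)$ when $p$ is large, using the geometric Langlands correspondence \cite{Yun14}. His work led to the realization of $E_8(p)$ for all $p \geq 7$ by Guralnick--Malle \cite{GM14}, and of $F_4(p)$ for all $p \geq 5$ by Guralnick--L\"ubeck--Yu \cite{GLY16}. These two papers use character theory to count triples containing an involution and a regular unipotent element. The introduction of \cite{GM14} explains why this approach does not carry over to type $E_6$.

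Type $E_6$ has a further difficulty: there are two groups for each prime, and a given rigid triple produces only one of them. In this paper we construct enough triples to realize both groups for most primes.

\begin{theorem}\label{thm_main}
Let $p \geq 5$ be a prime and let $\eps \in \{\pm 1\}$. Suppose that $\left(\frac{D}{p}\right) = \eps$ for at least one
\begin{equation}\label{eqn_list}
D \in \{-4, -7, -8, -11, -15, -19, -20\}.
\end{equation}
Then $E_6^\eps(p)_{\mathrm{sc}}$ and $E_6^\eps(p)$ occur regularly over $\bbQ$.
\end{theorem}

\begin{corollary}\label{cor_main}
\begin{enumerate}
\item Each of $E_6(p)$ and ${}^2E_6(p)$ occurs regularly over $\bbQ$ for a set of primes of density $127/128$. Both occur for a set of primes of density $63/64$.
\item Both occur for every prime $p$ with $5 \leq p < 1319$.
\item For every prime $p \geq 5$, the group $E_6^\eps(p)$ with $\eps \equiv p \bmod 4$ occurs.
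\end{enumerate}
\end{corollary}

This is not the whole of Conjecture \ref{conj}. We do not treat $p = 2, 3$, and for each sign we miss a set of primes of density $1/128$.

The triples lie in the disconnected group $\tG = G \rtimes \langle \sigma \rangle$, where $G$ is the simply connected group of type $E_6$ over $\overline{\bbF}_p$ and $\sigma$ is its pinned outer involution. Let $C_1$ be the conjugacy class of a Chevalley involution. Let $C_2$ be the class of $\sigma u$, where $u$ is a long root element of $G^\sigma = F_4$. The main point is that these two classes give a rigid triple for almost any choice of the semisimple part of the third.

\begin{theorem}\label{thm_levelt}
Let $p \geq 5$, and let $t \in G$ be a semisimple element such that $-1$ is not an eigenvalue of $\Ad(t)$.
\begin{enumerate}
\item The pairs $(x, y) \in C_1 \times C_2$ such that the semisimple part of $xy$ is conjugate to $t$ form a single $G$-orbit.
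\item Suppose further that the image of $t$ in the adjoint group is not conjugate to its inverse, and that $t^p$ is conjugate to $t^\eps$. Then each such pair generates a group isomorphic to $E_6^\eps(p)_{\mathrm{sc}} \rtimes \langle \sigma \rangle$.
\end{enumerate}
\end{theorem}

The first part is an analogue for $E_6$ of Levelt's theorem on hypergeometric groups (see \cite[\S 3]{BH89}). The pair $(C_1, C_2)$ plays the role of the involution and the small unipotent class in \cite{Yun14, GM14}. We replace character estimates by invariant theory, using the fact that both classes are spherical. Spherical classes and their relation to Bruhat cells have been studied in \cite{CCC05, Lu11, Car12}; we give a direct proof of the case we need. Adjoining a graph automorphism in order to make a non-real class rational is a known device in the rigidity method (see \cite{MM99}).

In \S \ref{sec_classes} we compute the invariant functions on $C_1 \times \overline{C}_2$. The two parts of Theorem \ref{thm_levelt} are proved in \S \ref{sec_rigidity} and \S \ref{sec_generation}. In \S \ref{sec_galois} we exhibit an element $t$ for each discriminant in (\ref{eqn_list}), and deduce Theorem \ref{thm_main} and its corollary.

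\subsection{Notation}

Throughout, $p \geq 5$ and $k = \overline{\bbF}_p$. We fix a pinning of $G$, with maximal torus $T$, Borel subgroup $B$, opposite Borel subgroup $B^-$ and Weyl group $W$. The fundamental weights $\omega_i$ are numbered as in Bourbaki. We have $\dim G = 78$ and $\dim B = 42$. The centre $Z$ of $G$ has order $3$ and is inverted by $\sigma$. Since $\sigma$ acts on $T$ as $-w_0$, the element $\sigma(t)$ is conjugate to $t^{-1}$ for all $t \in T$. Conjugacy means conjugacy under $G$ unless another group is named. A superscript denotes fixed points, and $\frg = \Lie G$.

We write $V$ for the $27$-dimensional representation of highest weight $\omega_1$, and $\nabla(\nu)$ for the dual Weyl module of highest weight $\nu$. A \emph{root vector} is a $G$-conjugate $e$ of a highest weight vector of $\frg$. It satisfies $e^2 = 0$ on $V$ and $(\ad e)^2 \frg = ke$. We write $\exp(e)$ for the element of $G$ acting on $V$ as $1 + e$. The fixed space of $\exp(e)$ in $\frg$ is the kernel of $\ad e$.

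Let $F_{1}$ be the standard $p$-power Frobenius endomorphism of $\tG$, and let $F_{-1} = \Ad(\sigma) \circ F_1$. Then $G^{F_\eps} = E_6^\eps(p)_{\mathrm{sc}}$ and $\tG^{F_\eps} = G^{F_\eps} \rtimes \langle \sigma \rangle$.

\section{Two spherical conjugacy classes}\label{sec_classes}

Fix an element $\theta \in G\sigma$ of order two which acts on $T$ by inversion, and let $C_1$ be its conjugacy class. This class is closed and contains $T\theta$. The group $G^\theta$ is of type $C_4$, and its long root subgroups are root subgroups of $G$. In particular $\dim \frg^\theta = 36$.

The highest root vector $e_0$ is fixed by $\sigma$, and is a long root vector of $\frg^\sigma = \mathfrak{f}_4$. Let $C_2$ be the conjugacy class of $\sigma \exp(e_0)$. The centralizer in $G$ of an element $y \in C_2$ is that of a long root element in $F_4$. It is therefore a semidirect product of $\Sp_6$ and a unipotent group of dimension $15$, and
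\begin{equation}\label{eqn_centralizer}
\frg^y \cong \fsp_6 \oplus V_{14} \oplus k
\end{equation}
as $\Sp_6$-modules. Here $V_{14}$ has weights $\pm \epsilon_1 \pm \epsilon_2 \pm \epsilon_3$ and $\pm \epsilon_i$. The long root subgroups of this $\Sp_6$ are again root subgroups of $G$.

Both classes have dimension $42$. Both are stable under conjugation by $\tG$, under $F_{\pm 1}$, and under raising to powers prime to $2p$.

\begin{lemma}\label{lem_big_cell}
Each of $C_1$ and $C_2$ meets $B \theta B$, and any point of the intersection has a dense $B$-orbit in the class.
\end{lemma}
\begin{proof}
An element of $B \theta B$ is $B$-conjugate to $b\theta$ for some $b \in B$. If $c \in B$ commutes with $b \theta$, then $\theta(c) = b^{-1} c b$ lies in $B^- \cap B = T$. Thus $c \in T$ and $c^{-1} = b^{-1} c b$. Projecting to $T$ gives $c^2 = 1$. The $B$-orbit therefore has dimension $42$. It remains to show that $C_2$ meets $B \theta B$.

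Up to scalars, there is a unique non-zero function $\Delta_i$ on $G\sigma$ which is an eigenvector for left and right translation by $B$, and has weight $\omega_i$ on the right. The cell $B \theta B$ is the locus where $\Delta_1 \cdots \Delta_6 \neq 0$. As $C_2$ is irreducible, it suffices to show that no $\Delta_i$ vanishes identically on it. Conjugation by $\sigma$ reduces us to $i \leq 4$.

Let $\kappa$ be the Killing form. We can take $\Delta_2(y) = \kappa(e_0, \Ad(y) e_0)$, so we need a root vector $f$ and an element $y \in C_2$ with $\kappa(f, \Ad(y) f) \neq 0$. Take $y = \sigma \exp(e_0)$, and let $f$ be the lowest root vector completing $e_0$ to an $\fsl_2$-triple. Then $\kappa(f, \Ad(y) f) = -\kappa(f, e_0) \neq 0$.

For $i = 1, 3, 4$, identify $V$ with the split Albert algebra, so that $G$ is the group preserving the cubic norm and $\sigma$ is the inverse transpose for the trace form $\langle \cdot, \cdot \rangle$. Then $\frg^\sigma = \Der(V)$. For $y \in G\sigma$, set $b_y(v, w) = \langle v, (\sigma y) w \rangle$. We have
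\[ b_{g^{-1} y g'}(v, w) = b_y(gv, g'w) \qquad (g, g' \in G). \]
Let $V_1 \subset V_2 \subset V_3$ be the $B$-stable subspaces of $V$ of dimensions $1, 2, 3$. Their determinants have weights $\omega_1, \omega_3, \omega_4$. Hence the Gram determinants of $b_y$ on these subspaces are scalar multiples of $\Delta_1(y), \Delta_3(y), \Delta_4(y)$. The $G$-translates of $V_j$ are the $j$-dimensional subspaces consisting of elements of rank at most one \cite{Asc87}. For each $j$, we must find such a subspace on which $b_y$ is non-degenerate for some $y \in C_2$.

View $V$ as the algebra of Hermitian $3 \times 3$ matrices over the split octonions. Let $v_1$ be the first diagonal idempotent. Let $v_2, v_3$ span a totally isotropic plane in the Peirce space $V_{12}$, which is a copy of the octonions. Every element of the span of $v_1, v_2, v_3$ has rank at most one. Take $y = \sigma \exp(e)$, where $e$ is a long root vector of $\Der(V)$. Then $b_y(v, w) = \langle v, w \rangle + \langle v, ew \rangle$, and the second term is alternating. The Gram matrix of $b_y$ on $v_1, v_2, v_3$ thus has the form
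\[ \begin{pmatrix} 1 & a & b \\ -a & 0 & c \\ -b & -c & 0 \end{pmatrix}, \qquad a = \langle v_1, e v_2 \rangle, \quad c = \langle v_2, e v_3 \rangle. \]
Its leading minors are $1$, $a^2$ and $c^2$. As linear forms in $e \in \Der(V)$, both $a$ and $c$ are non-zero. For $a$ this holds because $\Der(V) v_1$ contains $V_{12}$. For $c$ it holds because $\Der(V)$ contains a copy of $\fso_8$ acting on $V_{12}$ as $\fso(V_{12})$. The long root vectors span $\Der(V)$, so the lemma follows.
\end{proof}

Let $Y = C_1 \times \overline{C}_2$, an affine variety on which $G$ acts by simultaneous conjugation. Let $\Phi : Y \to T/W$ be the morphism sending $(x, y)$ to the class of the semisimple part of $xy \in G$.

\begin{proposition}\label{prop_invariants}
The map $\Phi^\ast : k[T]^W \to k[Y]^G$ is an isomorphism.
\end{proposition}
\begin{proof}
We use the filtration of \cite{Gro92}. For a weight $\mu$, let $\hgt(\mu)$ be its pairing with the sum of the positive coroots. For a rational $G$-module $A$, let $A_n$ be the largest submodule all of whose weights satisfy $\hgt(\mu) \leq n$. Let $E_n$ be the sum of the weight spaces of $A_n$ with $\hgt(\mu) = n$. It is spanned by $B$-eigenvectors, and it is a quotient of $A_n$ as a $B^-$-module. By Frobenius reciprocity, the projection to $E_n$ gives an embedding
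\[ A_n / A_{n-1} \hookrightarrow \operatorname{ind}_{B^-}^G E_n. \]
The target is a direct sum of modules $\nabla(\mu)$, one for each weight $\mu$ of $E_n$, counted with multiplicity.

Apply this to $A = k[C_1]$ and $A' = k[\overline{C}_2]$. By Lemma \ref{lem_big_cell}, each contains at most one line of $B$-eigenvectors of any given weight. A $B$-eigenvector in $A$ is non-zero at $\theta$, which is fixed by $T[2]$. Its weight therefore lies in $2X^\ast(T)$. The space $(\nabla(\mu) \otimes \nabla(\mu'))^G$ has dimension one if $\mu' = -w_0 \mu$, and is zero otherwise \cite[II.4.13]{Jan03}. Since taking invariants is left exact, we obtain
\begin{equation}\label{eqn_upper_bound}
\dim (A_n \otimes A'_n)^G \leq \# \{ \nu \text{ dominant} : 2 \hgt(\nu) \leq n \}.
\end{equation}

The characters $\chi_\nu$ of the modules $\nabla(\nu)$ form a basis of $k[T]^W$. Write $xy = (x \sigma)(\sigma y)$. The matrix coefficients of $x\sigma$ on $\nabla(\nu)$ span a submodule of $A$ whose weights satisfy $\hgt(\mu) \leq 2 \hgt(\nu)$. The same holds in $A'$ for the matrix coefficients of $\sigma y$. Thus $\Phi^\ast \chi_\nu$ lies in $(A_n \otimes A'_n)^G$ whenever $2\hgt(\nu) \leq n$.

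Choose $y \in C_2 \cap B \theta B$. Then $\theta y \in B^- B$, so its diagonal matrix coefficient on the highest weight line of $\nabla(\nu)$ is non-zero. Consequently the function $t \mapsto \chi_\nu(t \theta y)$ on $T$ is a non-zero multiple of $\nu$ plus a combination of lower weights. Since $T\theta \subset C_1$, the functions $\Phi^\ast \chi_\nu$ are linearly independent. By (\ref{eqn_upper_bound}), they span $k[Y]^G$.
\end{proof}

\section{Rigidity}\label{sec_rigidity}

For $t \in T$, let $Y_t$ be the fibre of $\Phi$ over the class of $t$.

\begin{definition}
An element $t \in T$ is non-resonant if $\alpha(t) \neq -1$ for every root $\alpha$. It is non-real if $t^{-1}$ is not conjugate to any element of $Zt$.
\end{definition}

The following result contains the first part of Theorem \ref{thm_levelt}.

\begin{theorem}\label{thm_rigid}
Let $t$ be non-resonant. Then $Y_t$ is a single $G$-orbit, contained in $C_1 \times C_2$. If $(x, y) \in Y_t$ and $\Gamma = \langle x, y \rangle$, then:
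\begin{enumerate}
\item $\Gamma$ centralizes no non-trivial torus of $G$.
\item $\Gamma$ normalizes no proper parabolic subgroup of $G$.
\item $\frg^\Gamma = 0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(x, y) \in Y_t$, and let $\mathfrak{p}$ be the $(-1)$-eigenspace of $x$ on $\frg$. It has dimension $42$. The element $xy$ acts as $-1$ on $\mathfrak{p} \cap \frg^y$, so this intersection is zero and $\dim \frg^y \leq 36$. Points of $\overline{C}_2 \setminus C_2$ have centralizers of dimension greater than $36$. Hence $y \in C_2$, and
\begin{equation}\label{eqn_splitting}
\frg = \mathfrak{p} \oplus \frg^x = \mathfrak{p} \oplus \frg^y.
\end{equation}

Let $\lambda$ be a cocharacter of $G$ centralized by $\Gamma$. By (\ref{eqn_splitting}), it has the same weights on $\frg^x$ as on $\frg^y$. We compute the sum of their squares in two ways. Normalize the invariant form on cocharacters so that coroots have squared length $2$. In the standard coordinates for either $G^x$ or the group $\Sp_6$ of (\ref{eqn_centralizer}), we then have $(\lambda, \lambda) = 2 \sum \lambda_i^2$. On $\frg^x \cong \fsp_8$ the sum of the squares of the weights is $10 (\lambda, \lambda)$. The cocharacter $\lambda$ can be conjugated into $\Sp_6$ within the centralizer of $y$, so by (\ref{eqn_centralizer}) the sum on $\frg^y$ is $(8 + 5)(\lambda, \lambda)$. Therefore $\lambda$ is trivial, which proves (1).

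By Proposition \ref{prop_invariants}, $\Phi$ is the quotient map of an affine variety by a reductive group. So $Y_t$ is non-empty and contains a unique closed orbit, which lies in the closure of every orbit in $Y_t$. The stabilizer of a point of the closed orbit is reductive \cite{Ric77}, hence finite by (1). The closed orbit thus has the largest possible dimension, and must be all of $Y_t$.

Suppose that $\Gamma$ normalizes a proper parabolic subgroup $P$, which we may take to contain $B$. Then $\sigma(P) = P$ and $\Gamma \subset P \rtimes \langle \sigma \rangle$. There is a $\sigma$-invariant cocharacter $\lambda$ defining $P$. The limit of $\Ad(\lambda(s))(x, y)$ as $s \to 0$ exists, lies in $Y_t$, and is centralized by $\lambda$. This contradicts (1), and proves (2).

Finally, suppose that $v \in \frg^\Gamma$ is non-zero. By the Jordan decomposition we may assume that $v$ is nilpotent or semisimple. If it is nilpotent, then $\Gamma$ normalizes its optimal destabilizing parabolic subgroup \cite{Kem78}, contradicting (2). If it is semisimple, then its centralizer $L$ is a Levi subgroup of $G$, and $v$ lies in the Lie algebra of the connected centre $S$ of $L$; here we use $p \geq 5$ (see \cite{Ste75}). The group $\Gamma \cap G$ lies in $L$, so it centralizes $S$. The involution $x$ fixes a non-zero vector of $\Lie S$, so it centralizes a non-trivial subtorus of $S$. This contradicts (1), and proves (3).
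\end{proof}

\section{Generation}\label{sec_generation}

In this section $t$ is non-resonant, $(x, y) \in Y_t$, and $\Gamma = \langle x, y \rangle$. Write $y = su$ for the Jordan decomposition. Thus $s$ is conjugate to $\sigma$, and $u = \exp(e)$ for a root vector $e \in \frg^s$. We begin with some constraints on the subgroups which $\Gamma$ can normalize.

\begin{lemma}\label{lem_dimensions}
\begin{enumerate}
\item If $\ffrm \subset \frg$ is a $\Gamma$-submodule, then $\dim \ffrm^x = \dim \ffrm^y$.
\item Let $H \subset G$ be a non-trivial connected semisimple subgroup normalized by $\Gamma$, whose simple factors are of type $A_1$, $A_2$, $A_5$, $D_4$ or $G_2$. Let $\frh = \Lie H$, and let $o$ be the number of orbits of $xy$ on the nodes of the Dynkin diagram of $H$. Then
\[ \dim \frh - 2 \dim \frh^x \geq o > 0. \]
\end{enumerate}
\end{lemma}
\begin{proof}
The element $xy$ does not have the eigenvalue $-1$ on $\ffrm$ or on $\frg / \ffrm$. In each of these modules, the fixed space of $y$ therefore meets the $(-1)$-eigenspace of $x$ trivially. It follows that $\dim \ffrm^y \leq \dim \ffrm^x$, and similarly for $\frg/\ffrm$. Now
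\[ 36 = \dim \frg^y \leq \dim \ffrm^y + \dim (\frg/\ffrm)^y \leq \dim \ffrm^x + \dim (\frg/\ffrm)^x = 36, \]
which proves (1).

For the types listed in (2), the Killing form of $\frh$ is non-degenerate. By Theorem \ref{thm_rigid}(3), neither $\frh$ nor its dual has non-zero $\Gamma$-invariants. Scott's inequality \cite{Sco77} then says that
\[ \dim \frh^x + \dim \frh^y + \dim \frh^{xy} \leq \dim \frh. \]
It remains to check that $\dim \frh^{xy} \geq o$. The automorphism $\varphi = \Ad(xy)$ preserves a Borel subgroup $B_H$ of $H$ \cite[7.2]{Ste68}. Its fixed subgroup in the maximal torus quotient of $B_H$ has dimension $o$. The image of the map $b \mapsto b^{-1} \varphi(b)$ on $B_H$ therefore has codimension at least $o$, and so $\dim B_H^\varphi \geq o$.
\end{proof}

\begin{lemma}\label{lem_extremal}
Let $X \subset G$ be a connected reductive subgroup with $e \in \Lie X$. Then $e$ is a long root vector in the Lie algebra of a single simple factor of $X$.
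\end{lemma}
\begin{proof}
Write $e$ as a sum of nilpotent elements $e_i$ of the Lie algebras of the simple factors $X_i$. If $e_i \neq 0$, then $(\ad e_i)^2$ is non-zero on $\Lie X_i$, because $p \geq 5$. Since $(\ad e)^2 \frg = ke$, this forces $e = e_i$. The nilpotent elements of $\Lie X_i$ with this extremality property are the long root vectors (cf.\ \cite[\S 3]{CSUW01}).
\end{proof}

\begin{lemma}\label{lem_involution}
The group $\Gamma$ centralizes no involution of $G$.
\end{lemma}
\begin{proof}
Suppose that $\iota$ is such an involution. It commutes with $s$ and $u$, and fixes $e$. Its centralizer $L$ in $G$ is connected, of type $D_5 T_1$ or $A_5 A_1$.

In the first case $\frg = \frn^- \oplus \Lie L \oplus \frn^+$, where $\frn^\pm$ are the half-spin representations. By Lemma \ref{lem_dimensions}(1), $x$ and $y$ act by the same sign on the one-dimensional connected centre of $L$. By Theorem \ref{thm_rigid}(1) this sign is $-1$, so both interchange $\frn^+$ and $\frn^-$. Put $\ffrm = \frn^+ \oplus \frn^-$. Then $\dim \ffrm^x = 16$, whereas $\dim \ffrm^y = \dim (\frn^+)^{y^2}$. The latter is less than $16$, since $y^2 = u^2$ is a non-trivial unipotent element of $L$. This contradicts Lemma \ref{lem_dimensions}(1).

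In the second case $\Lie L = \fsl_6 \oplus \fsl_2$. The algebra $(\Lie L)^s$ is the centralizer of an involution in $\mathfrak{f}_4$, so it is $\fso_9$ or $\fsp_6 \oplus \fsl_2$. As $s$ has non-zero fixed vectors in both ideals, we must have $\fsl_6^s = \fsp_6$ and $\fsl_2^s = \fsl_2$. By Lemma \ref{lem_extremal}, $e$ lies in one of the two ideals. On the other ideal $\frh$, the element $y$ acts as $s$. Hence $\dim \frh^x = \dim \frh^y > \frac{1}{2} \dim \frh$, contradicting Lemma \ref{lem_dimensions}(2).
\end{proof}

\begin{proposition}\label{prop_algebraic_generation}
Suppose that $t$ is also non-real. Then the $\Gamma$-conjugates of the root subgroup $\exp(ke)$ generate $G$.
\end{proposition}
\begin{proof}
Suppose not. Then $\exp(ke)$ lies in a subgroup $X$ which is maximal among the proper closed connected subgroups of $G$ normalized by $\Gamma$. By the classification of Liebeck and Seitz \cite[Theorem 1]{LS04}, such a subgroup is parabolic, or reductive of maximal rank, or of type $F_4$, $C_4$, $A_2$, $G_2$ or $A_2 G_2$.

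Theorem \ref{thm_rigid}(2) excludes parabolic subgroups. If $X$ is of type $F_4$ or $C_4$, then $xy \in N_G(X) = ZX$. Every semisimple element of $X$ is conjugate to its inverse, so this contradicts the assumption that $t$ is non-real.

In the remaining cases, let $X_1$ be the simple factor of $X$ whose Lie algebra contains $e$. Let $X_1, \dots, X_r$ be its $\Gamma$-conjugates, let $H$ be their product, and write $\frh_i = \Lie X_i$. If $X_1$ is not of type $A_2$ or $G_2$, then $H$ is a subsystem subgroup.

If $X_1$ is of type $A_3$, $A_5$ or $D_5$, then $r = 1$ and $X_1$ is simply connected. Its centre contains a unique involution. If $X_1$ is of type $A_4$, then $r = 1$ and the connected centralizer of $X_1$ has derived group $\SL_2$. In each of these cases $\Gamma$ centralizes an involution, contrary to Lemma \ref{lem_involution}.

So $X_1$ is of type $A_1$, $A_2$, $G_2$ or $D_4$, and Lemma \ref{lem_dimensions}(2) applies to $H$. In particular $\dim \frh^x < \frac{1}{2} \dim \frh$, so $x$ normalizes some factor $X_j$. The element $s$ normalizes $X_1$, and $u$ normalizes every factor. Thus the involutions $x$ and $s$ generate a transitive group of permutations of the factors, and each has a fixed point. It follows that each has exactly one, and that $r$ is odd. Since $u$ acts trivially on $\frh_i$ for $i \neq 1$, Lemma \ref{lem_dimensions} gives
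\begin{equation}\label{eqn_factor}
\dim \frh_1^y = \dim \frh_j^x < \tfrac{1}{2} \dim \frh_1.
\end{equation}
Here $\frh_1^y$ is the centralizer of $e$ in $\frh_1^s$, whose dimension we can compute using Lemma \ref{lem_extremal}.

\emph{Type $A_1$.} A sum of $r$ orthogonal coroots has squared length $2r$. As $r$ is odd, it is not divisible by $2$ in the coroot lattice. The product of the central involutions of the $X_i$ is therefore non-trivial. It is centralized by $\Gamma$, contrary to Lemma \ref{lem_involution}.

\emph{Type $A_2$.} By (\ref{eqn_factor}), $\dim \frh_j^x = 3$. The algebra $\frh_1^s$ is $\fsl_3$, $\mathfrak{gl}_2$ or $\fso_3$. The centralizer of $e$ has dimension $4$ in the first case, and at most $2$ in the others. This contradicts (\ref{eqn_factor}).

\emph{Type $G_2$.} Here $\dim \frh_j^x = 6$. If $s$ acts trivially on $\frh_1$, then $\dim \frh_1^y = 8$. Otherwise $\frh_1^s = \fsl_2 \oplus \fsl_2$ and $\dim \frh_1^y = 4$. This again contradicts (\ref{eqn_factor}).

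\emph{Type $D_4$.} Here $r = 1$. The fixed algebra of an automorphism of $\fso_8$ of order at most $2$ is isomorphic to $\fso_a \oplus \fso_{8-a}$, with $0 \leq a \leq 4$. The dimensions of these algebras are $28, 21, 16, 13, 12$, so $\dim \frh^x \in \{12, 13\}$. For the five possibilities for $\frh^s$, the value of $\dim \frh^y$ is respectively $18$, $13$, $10$, at most $11$, and $10$. Hence $\dim \frh^x = 13$. Lemma \ref{lem_dimensions}(2) gives $o \leq 2$, so $xy$ acts on the Dynkin diagram of $H$ with order $3$.

The group $H$ lies in a subgroup $X'$ of type $F_4$, and $N_{X'}(H)$ induces all automorphisms of $H$. The centralizer of $H$ in $G$ is $ZS$, where $S$ is the two-dimensional connected centre of the Levi subgroup $HS$. We can therefore write $xy = \zeta c n$ with $\zeta \in Z$, $c \in S$ and $n \in N_{X'}(H)$. The centralizer $HS$ of $S$ contains $n^3$ but not $n$, so $n$ acts on $S$ with order $3$. An automorphism of order $3$ of a two-dimensional torus has finitely many fixed points. It follows that $cn$ is $S$-conjugate to $n$. Thus $xy$ is conjugate to an element of $ZX'$, which we have already seen to be impossible.
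\end{proof}

To pass to finite groups we use Thompson's theorem on quadratic pairs (\cite{Tho71}; see also \cite{Tim99, Che04}). It states the following. Let $p \geq 5$, and let $N \neq 1$ be a finite group with a faithful irreducible $\bbF_p$-representation. Suppose that $N$ is generated by elements $g$ satisfying $(g - 1)^2 = 0$ in this representation. Then $N$ is a central product of quasisimple groups of Lie type in characteristic $p$.

\begin{theorem}\label{thm_generation}
Let $t$ be non-resonant and non-real, and suppose that $t^p$ is conjugate to $t^\eps$. Then there is a pair $(x, y) \in Y_t$ such that $\langle x, y \rangle = \tG^{F_\eps}$.
\end{theorem}
\begin{proof}
Write $F = F_\eps$. The element $F(t)$ is conjugate to $t$, so $F$ preserves the orbit $Y_t$. By the Lang--Steinberg theorem we can choose $(x, y) \in Y_t$ fixed by $F$. Let $N \subset G^F$ be the subgroup generated by the $\Gamma$-conjugates of $u$. It suffices to show that $N = G^F$.

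On each of $V$ and $\End(V)$, the operator $e$ has cube zero and is a polynomial in $u$. A subspace stable under $u$ is therefore stable under $\exp(ke)$. By Proposition \ref{prop_algebraic_generation}, every $N$-submodule of $V$ or $\End(V)$ is a $G$-submodule. In particular $N$ is irreducible on $V$. A non-trivial irreducible representation of $G/Z$ has dimension at least $78$ \cite{Lub01}. Hence every $N$-submodule $M \subset \End(V)$ containing a non-scalar element satisfies
\begin{equation}\label{eqn_78}
\dim M \geq 78.
\end{equation}

An irreducible $\bbF_p[N]$-submodule of $V$ spans $V$ over $k$, so is faithful, and Thompson's theorem applies. If $N$ had more than one quasisimple factor, then $V$ would be a tensor product of representations of dimensions $3$ and $9$. The endomorphisms of the first would violate (\ref{eqn_78}). So $N$ is quasisimple. Since $p \geq 5$, it is a quotient of the group of fixed points of a Frobenius endomorphism of a simple, simply connected algebraic group $J$ over $k$.

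By Steinberg's restriction and tensor product theorems, $V$ extends to a representation of $J$ which has as a tensor factor a Frobenius twist of a non-trivial restricted irreducible representation $V'$. The image of $\Lie J$ in $\End(V')$ is a $J$-submodule containing non-scalar elements. Its Frobenius twist gives an $N$-submodule of $\End(V)$, so $\dim J \geq 78$ by (\ref{eqn_78}).

A simple algebraic group of dimension at least $78$ has at least $36$ positive roots. Thus $p^{36}$ divides the order of $N$, and $N$ contains a Sylow $p$-subgroup of $G^F$. By Tits' lemma \cite[(1.6)]{Sei73}, a proper subgroup of $G^F$ containing a Sylow $p$-subgroup lies in a proper parabolic subgroup. As $N$ is irreducible on $V$, we conclude that $N = G^F$.
\end{proof}

Since $Y_t$ is a single orbit, this proves the second part of Theorem \ref{thm_levelt}.

\section{Galois groups over $\bbQ$}\label{sec_galois}

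The next proposition is the usual rigidity argument (cf.\ \cite[Chapter I]{MM99}), with conjugacy taken in the algebraic group.

\begin{proposition}\label{prop_descent}
Let $t \in T$ be non-resonant and non-real. Suppose that $t^m$ is conjugate to $t$ or $t^{-1}$ for every $m$ prime to the order of $t$, and that $t^p$ is conjugate to $t^\eps$. Then $G^{F_\eps}$ occurs regularly over $\bbQ$.
\end{proposition}
\begin{proof}
Write $F = F_\eps$. Choose $(x, y)$ as in Theorem \ref{thm_generation}, so that $\Gamma = \tG^F$. The group $G^F$ is irreducible on $\frg$, so an element of $\tG$ centralizing it acts trivially on $\frg$ and lies in $Z$. Since $x$ inverts $Z$, the centralizer of $\Gamma$ in $\tG$ is trivial. Conjugation by $\sigma$ interchanges $Y_t$ and $Y_{t^{-1}}$. By Theorem \ref{thm_rigid}, $\tG$ therefore acts simply transitively on $Y_t \cup Y_{t^{-1}}$.

Let $\Pi$ be the \'etale fundamental group of $\mathbb{P}^1_\bbQ \setminus \{0, 1, \infty\}$. Its geometric subgroup $\overline{\Pi}$ is the free profinite group on inertia generators $\gamma_0, \gamma_1$, and $\gamma_\infty = (\gamma_0 \gamma_1)^{-1}$ generates an inertia group at $\infty$. Define a surjection $\rho : \overline{\Pi} \to \Gamma$ by $\rho(\gamma_0) = x$ and $\rho(\gamma_1) = y$.

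Let $\delta \in \Pi$, and let $m \in \widehat{\mathbb{Z}}^\times$ be its image under the cyclotomic character. Each $\delta \gamma_i \delta^{-1}$ is conjugate in $\overline{\Pi}$ to $\gamma_i^m$. Put $x' = \rho(\delta \gamma_0 \delta^{-1})$ and $y' = \rho(\delta \gamma_1 \delta^{-1})$. Then $x' \in C_1$, $y' \in C_2$, and $x'y'$ is conjugate in $\Gamma$ to $(xy)^m$. Hence $(x', y') \in Y_t \cup Y_{t^{-1}}$, and there is a unique $g_\delta \in \tG$ conjugating $(x, y)$ to $(x', y')$. Both pairs are fixed by $F$, so uniqueness gives $g_\delta \in \tG^F = \Gamma$. Uniqueness also shows that $\delta \mapsto g_\delta$ is a homomorphism extending $\rho$. It is continuous, because $(x', y')$ is a locally constant function of $\delta$.

This homomorphism is surjective on $\overline{\Pi}$. It therefore defines a Galois extension $L / \bbQ(z)$ with group $\Gamma$, in which $\bbQ$ is algebraically closed. The fixed field of $G^F$ is a quadratic extension of $\bbQ(z)$ ramified exactly at $0$ and $1$. It has genus zero and a rational place, so it is a rational function field over $\bbQ$.
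\end{proof}

We now find suitable elements $t$. It is convenient to work first in the simply connected complex group $G_\bbC$ of type $E_6$. For $D$ in the list (\ref{eqn_list}), let $\chi_D$ be the quadratic Dirichlet character attached to $\bbQ(\sqrt{D})$.

\begin{lemma}\label{lem_elements}
For each $D$ in (\ref{eqn_list}), there is an element $t \in G_\bbC$ of order dividing $3D$ with the following properties:
\begin{enumerate}
\item $t^m$ is conjugate to $t^{\chi_D(m)}$ for every $m$ prime to $3D$.
\item $t$ is non-resonant.
\item $t$ is non-real.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\chi_D(-1) = -1$, it suffices to check (1) when $\chi_D(m) = 1$. Property (1) implies that the trace $\tau$ of $t$ on the $27$-dimensional representation lies in $\bbQ(\sqrt{D})$. If (3) fails, then $\overline{\tau} = \omega \tau$ for a cube root of unity $\omega$. As $D \neq -3$, this forces $\overline{\tau} = \tau$. For (3) it is therefore enough to show that $\tau$ is not real. Property (2) is automatic when $t$ has odd order.

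Let $\zeta_n = e^{2 \pi i / n}$, and write $d_n(a_1, \dots, a_l)$ for the diagonal matrix with entries $\zeta_n^{a_1}, \dots, \zeta_n^{a_l}$. Let $\eta$ be the sum of the numbers $\zeta_{|D|}^a$ over the residues $a$ with $\chi_D(a) = 1$. The evaluation of the quadratic Gauss sum gives $\eta - \overline{\eta} = \sqrt{D}$.

We use two standard homomorphisms to $G_\bbC$. For the first, view $G_\bbC$ as the group preserving the cubic form $\det M_1 + \det M_2 + \det M_3 - \tr(M_1 M_2 M_3)$ on triples of $3 \times 3$ matrices. An element $(g_1, g_2, g_3) \in \SL_3^3$ acts by $M_i \mapsto g_i M_i g_{i+1}^{-1}$, with indices taken modulo $3$. Its trace is $\sum_i \tr(g_i) \tr(g_{i+1}^{-1})$. The cyclic permutation of the $M_i$ lies in $G_\bbC$, so $(g_1, g_2, g_3)$ is conjugate to $(g_2, g_3, g_1)$. The adjoint representation is the sum of $\fsl_3^{\oplus 3}$, the tensor product of the three standard representations, and its dual.

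\emph{The cases $D = -4, -7, -8$.} Take $t = (g, g^{-1}, 1)$, where $g$ is respectively
\[ d_4(1, 1, 2), \qquad d_7(1, 2, 4), \qquad d_8(1, 3, 4). \]
If $\chi_D(m) = 1$ then $g^m$ is conjugate to $g$, which gives (1). The eigenvalues of $\Ad(t)$ are ratios of eigenvalues of $g$, and none of these is $-1$. The trace $a$ of $g$ is respectively $-1 + 2i$, $(-1 + \sqrt{-7})/2$, and $-1 + \sqrt{-2}$. We have $\tau = a^2 + 6 \overline{a}$, whose imaginary part $2(\operatorname{Re} a - 3) \operatorname{Im} a$ is non-zero.

\emph{The case $D = -19$.} Take $t = (g, g^4, g^{16})$, where $g = d_{19}(1, 7, 11)$. Since $4^3 \equiv 7 \bmod 19$ and $g^7$ is conjugate to $g$, the element $t^4$ is conjugate to $t$. The class of $4$ generates the squares modulo $19$, which gives (1). The eigenvalues of $g^4$ have exponents $4, 9, 6$. Hence $\tau$ is the sum of the numbers $\zeta_{19}^{ab}$, where $a$ runs over the non-zero squares and $b$ over $1 - 4$, $1 - 9$ and $1 - 6$. The first two values of $b$ are squares modulo $19$ and the third is not. Thus $\tau = 2 \eta + \overline{\eta}$, which is not real.

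The second homomorphism has source $\SL_6 \times \SL_2$. The $27$-dimensional and adjoint representations restrict respectively to
\[ \wedge^2 \bbC^6 \oplus \left( (\bbC^6)^\vee \otimes \bbC^2 \right) \qquad \text{and} \qquad \fsl_6 \oplus \fsl_2 \oplus \left( \wedge^3 \bbC^6 \otimes \bbC^2 \right). \]

\emph{The case $D = -11$.} Take $t = (d_{11}(1, 3, 4, 5, 9, 0), 1)$. The non-zero exponents are the squares modulo $11$, which gives (1). Using $\eta^2 + \eta + 3 = 0$, we find
\[ \tau = \tfrac{1}{2}(\eta^2 - \overline{\eta}) + \eta + 2(\overline{\eta} + 1) = \overline{\eta}, \]
which is not real.

\emph{The cases $D = -15, -20$.} Take $t = (g, d_3(1, 2))$, where $g$ is respectively
\[ d_{15}(1, 2, 4, 8, 0, 0), \qquad d_{20}(1, 3, 7, 9, 0, 0). \]
The non-zero exponents form the kernel of $\chi_D$, which gives (1). For $D = -20$, no two exponents differ by $10$, and every eigenvalue of $t$ on $\wedge^3 \bbC^6 \otimes \bbC^2$ has order divisible by $3$. This gives (2). Finally $\tau = b + 2 \eta + 1 - (\overline{\eta} + 2)$, where $b$ is the trace of an element of $\mathrm{SU}_4$ on $\wedge^2 \bbC^4$. Since $b$ is real, $\operatorname{Im} \tau = 3 \operatorname{Im} \eta \neq 0$.
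\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Choose $D$ in (\ref{eqn_list}) with $\chi_D(p) = \eps$. Then $p \nmid 3D$. Fix an isomorphism between $k^\times$ and the group of complex roots of unity of order prime to $p$. It identifies $T(k)$, compatibly with $W$, $Z$ and the roots, with the prime-to-$p$ torsion in a maximal torus of $G_\bbC$. Lemma \ref{lem_elements} thus gives an element of $T$ satisfying the hypotheses of Proposition \ref{prop_descent}. So $E_6^\eps(p)_{\mathrm{sc}}$ occurs regularly over $\bbQ$, and hence so does its quotient $E_6^\eps(p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
The seven characters $\chi_D$ form a basis of the group of quadratic characters modulo $8 \cdot 3 \cdot 5 \cdot 7 \cdot 11 \cdot 19$. This proves (1), by Dirichlet's theorem. Part (3) is the case $D = -4$ of the theorem.

For $p = 5, 7, 11, 19$, the sign opposite to $\chi_{-4}(p)$ is given by $D = -7, -20, -7, -8$ respectively. For any other prime $p \geq 5$, the hypothesis of the theorem fails exactly when $-\eps p$ is a square modulo each of $840$, $11$ and $19$. The squares of units modulo $840$ are $1, 121, 169, 289, 361, 529$. Among the primes $p < 1319$, this leaves $311, 479, 719, 839, 1151$ for $\eps = 1$, and $1009, 1129, 1201$ for $\eps = -1$. The theorem applies to $479$ and $1151$ with $D = -19$, and to the other six primes with $D = -11$. This proves (2).
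\end{proof}

We end by observing that further choices of $t$ cannot prove all of Conjecture \ref{conj}. If $t$ has order $n$ and satisfies the hypotheses of Proposition \ref{prop_descent}, then $(\mathbb{Z}/n\mathbb{Z})^\times$ has order at most $2|W|$. Only finitely many $n$ can occur, and a prime congruent to $-\eps$ modulo all of them yields only the group $E_6^{-\eps}(p)$. The smallest prime $p \geq 5$ at which Theorem \ref{thm_main} misses one of the two groups is $1319$, where it misses $E_6(1319)$.

\end{document}
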